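\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exam}[equation]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ch}{\check C}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Convergence of the Unstable Slice Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F42}
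\keywords{Birational Localization, Convergence, Excision, Motivic Homotopy Theory, Unstable Slice Filtration}

\begin{abstract}
We determine the connectivity needed for Pelaez's unstable slice tower to converge. Over a Noetherian separated base of Krull dimension $d$, the tower converges for every $d$-connected motivic space and for every loop space, with an explicit range at each stage. Over every such base it diverges for some $(d-1)$-connected motivic space, and also for some smooth affine scheme. The positive result rests on an excision theorem for open immersions which needs neither a base field nor smoothness of the closed complement.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Pe}, Pelaez associates to a pointed motivic space $A$ a tower of birational approximations, a map from $A$ to the limit of the tower, and a spectral sequence. Whether that map is an equivalence is not addressed there. Our purpose is to find the exact connectivity of $A$ which guarantees that it is. We begin by recalling the construction, and then state the result and relate it to earlier work.

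\subsection*{Definitions and Notation}
We fix a nonempty Noetherian separated scheme $X$ of finite Krull dimension $d$, and write $Sm_X$ for the Nisnevich site of smooth separated $X$-schemes of finite type. The codimension of a point is the dimension of its local ring. A closed subset has codimension $\geq c$ if all its points do.

We use the language of $\infty$-categories, so limits and colimits of spaces and presheaves are homotopy limits and colimits. Presheaves are evaluated on local and henselian local schemes by passing to the colimit. A presheaf of spaces is a sheaf if and only if it sends $\emptyset$ to a point and distinguished Nisnevich squares to cartesian squares. A \emph{motivic space} is an $\A^1$-invariant sheaf. Filtered colimits of motivic spaces are computed sectionwise. The motivic localization $L$ is obtained by applying $\Sing$ and sheafification alternately, countably many times \cite{MV}. It preserves finite products, and colimits of motivic spaces are stable under base change \cite[Prop.\,3.15]{Ho2}. We often omit $L$ when a scheme is regarded as a motivic space.

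A map of spaces is \emph{$m$-connected} if all its fibres are $(m-1)$-connected. For $m=0$ this means surjective on $\pi_0$, and for $m<0$ it is no condition. A presheaf, or a map of presheaves, is $m$-connected if its Nisnevich stalks are.

For $n\geq 0$, let $\mathrm B_n$ be the set of open immersions $U\to Y$ in $Sm_X$ whose complement has codimension $\geq n+1$. Let $\mathrm{WB}_n\subseteq \mathrm B_n$ consist of those whose complement is the support of a closed subscheme smooth over $X$. In \cite{Pe} the scheme $Y$ is also assumed irreducible. We drop this requirement, as in \cite{Ma2}, so that both sets are stable under products with smooth schemes. If $X$ is normal, this does not change the localizations.

Let $t_{n+1}$ be the localization of motivic spaces at $\mathrm{WB}_n$. Everything below holds, with the same proofs, if $t_{n+1}$ is instead the localization at $\mathrm B_n$. In either case $t_{n+1}$-equivalences are stable under products with any motivic space, since motivic spaces are colimits of smooth schemes. The main construction of \cite{Pe} is the following.

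\begin{thm}[{Pelaez \cite[Thm.\,3.16]{Pe}}]
Every pointed motivic space $A$ has a functorial tower
\[ A\longrightarrow \holim_n t_nA\longrightarrow\cdots\longrightarrow t_2A\longrightarrow t_1A\longrightarrow t_0A=\ast .\]
\end{thm}

The fibre $s_nA$ of $t_{n+1}A\to t_nA$ is the unstable $n$-slice. We say that the tower of $A$ \emph{converges} if $A\to\holim t_nA$ is an equivalence, and that it \emph{diverges} otherwise. We prove:

\begin{thm}\label{main}
\begin{enumerate}
\item\label{main.a} Let $A$ be the fibre of a map $E\to B$ of pointed motivic spaces, where $E$ is the motivic localization of a $d$-connected presheaf. For instance, $A$ may be any $d$-connected motivic space, or the loop space of any pointed motivic space. Then for all $n\geq0$ and $W\in Sm_X$, the map
\[ A(W)\longrightarrow (t_{n+1}A)(W)\]
is $(n-\dim W)$-connected, and the map of sheaves $A\to t_{n+1}A$ is $(n-d)$-connected. The tower of $A$ converges.
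\item\label{main.b} There is an abelian sheaf $G$ on $Sm_X$ such that the Eilenberg--MacLane sheaf $K(G,d)$ is a motivic space whose tower diverges.
\item\label{main.c} There is a smooth affine $X$-scheme $S$ such that the tower of $S_+$ diverges.
\end{enumerate}
In particular, the tower converges for all $c$-connected pointed motivic spaces over $X$ if and only if $c\geq\dim X$.
\end{thm}

The range $n-\dim W$ cannot be improved, already over $\mathbb C$ (Example \ref{sharp}). We do not prove that the range $n-d$ for sheaves is optimal when $d>0$, and we do not give a criterion for convergence of an individual space.

In the stable setting, Levine \cite{Le} proved that Voevodsky's slice tower converges for finite spectra over a perfect field of finite cohomological dimension, after inverting the exponential characteristic; see also \cite{BEO}. Part (\ref{main.c}) shows that finiteness is not enough unstably, over any base. The birational towers have been studied further by Bachmann--Elmanto \cite{BE} and by Maity, who treats the bottom stage in \cite{Ma1}, functoriality and the limit of the tower of categories in \cite{Ma2}, and connectivity in the stable case in \cite{Ma3}. For connected spaces over a perfect field, convergence is to be expected from Morel's theory \cite{Mo2} and from the study of nullifications at motivic spheres by Asok--Bachmann--Hopkins \cite{ABH}. The main content of Theorem \ref{main} lies in the other cases and in the optimality of the hypothesis.

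The difficulty in (\ref{main.a}) is that the maps being inverted are not highly connected: if $Y$ is an abelian variety of large dimension, $Y\setminus 0\to Y$ is not even surjective on $\pi_0^{\A^1}$. We show that such a map becomes highly connected once it is pushed out along a map which is null at the generic points of the fibres over $X$. This is a relative of the excision theorem of Asok--Doran \cite[Thm.\,4.1]{AD}, which concerns $\A^1$-connected varieties over an infinite field. The local rings at those generic points have dimension at most $d$, and this is where $d$-connectivity enters.

Section \ref{sec.conn} sets up the notion of connectivity that we use. Section \ref{sec.exc} contains the excision theorem (Theorem \ref{excision}). In section \ref{sec.conv} we prove part (\ref{main.a}) and deduce a vanishing line for the slice spectral sequence (Theorem \ref{conv} and Corollary \ref{ss}). Parts (\ref{main.b}) and (\ref{main.c}) are proved in sections \ref{sec.em} and \ref{sec.scheme} (Theorems \ref{em} and \ref{scheme}).

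\section{Connectivity Weighted by Dimension}\label{sec.conn}

In this section we introduce a measure of connectivity for maps which is preserved by motivic localization. It is the relative form of the perverse connectivity of Bouis--Kundu \cite[\S2]{BK}, which builds on Ayoub's weak connectivity and on a theorem of Clausen--Mathew \cite[Thm.\,3.30]{CM}. The arguments are adapted from theirs.

\begin{defi}
For an integer $m$, let $\cC_m$ be the class of maps $A\to B$ of presheaves such that, for every point $w$ of every $W\in Sm_X$, the map $A(\mathcal O^h_{W,w})\to B(\mathcal O^h_{W,w})$ is $(m-\codim w)$-connected.
\end{defi}

Every map is in $\cC_{-1}$. The diagonal of a map in $\cC_m$ is in $\cC_{m-1}$.

\begin{lem}\label{sections}
Let $A\to B$ be a map of sheaves in $\cC_m$. Let $W$ be an object of $Sm_X$, or a cofiltered limit of such objects along affine \'etale maps. Then $A(W)\to B(W)$ is $(m-\dim W)$-connected.
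\end{lem}
\begin{proof}
We claim that for $W\in Sm_X$, every $b\in B(W)$ lifts to $A$ over an open subset containing all points of codimension $\leq m$. We use induction on $m$. For $m<0$ the empty set will do.

Let $m\geq 0$, and let $\sigma$ be a lift over an open set $W^\circ$ containing all points of codimension $<m$. The points of codimension $m$ outside $W^\circ$ are generic points of $W\setminus W^\circ$, so there are finitely many. Let $w$ be one of them. By hypothesis $b$ has a lift $\tau$ on a Nisnevich neighbourhood $(W',w')$ of $w$. By induction, applied to the diagonal $A\to A\times_BA$, the two lifts are homotopic on $W'\times_WW^\circ$ outside a closed subset $C$ of codimension $\geq m$. The closure of $C$ in $W'$ does not contain $w'$, because $w'\notin C$ has codimension $m$. Shrinking $W'$, we may assume that $C$ is empty and that $W'\to W$ is an open immersion over the reduced complement of $W^\circ$. Then $\sigma$ and $\tau$ glue along a distinguished square to a lift on an open set containing $W^\circ\cup\{w\}$. Finitely many such steps prove the claim.

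If $W=\lim W_\alpha$, then $b\in B(W)$ comes from some $W_\alpha$, and the flat map $W\to W_\alpha$ only hits points of codimension $\leq\dim W$. So in all cases $A(W)\to B(W)$ is surjective on $\pi_0$ when $\dim W\leq m$. Now apply this to the iterated diagonals of $A\to B$. The lemma follows, because a map of spaces is $r$-connected if and only if its $j$-th iterated diagonal is surjective on $\pi_0$ for $0\leq j\leq r$.
\end{proof}

\begin{prop}\label{closure}
\begin{enumerate}
\item If $f\in\cC_m$, then $Lf\in\cC_m$.
\item In the category of motivic spaces, $\cC_m$ is stable under composition, base change, colimits of arrows and cobase change. For pointed maps it is also stable under smash products with a fixed pointed space.
\item\label{cancel} If $gf\in\cC_m$ and $f\in\cC_{m-1}$, then $g\in\cC_m$.
\end{enumerate}
\end{prop}
\begin{proof}
(1): Sheafification and filtered colimits preserve $\cC_m$, so it suffices to treat $\Sing f$ for a map of sheaves $f:A\to B$. Let $R=\mathcal O^h_{W,w}$. By Lemma \ref{sections}, $A(\Delta^p_R)\to B(\Delta^p_R)$ is $(m-\dim R-p)$-connected. A map of simplicial spaces which is $(r-p)$-connected in each degree $p$ has $r$-connected realization \cite[Lem.\,2.4]{ERW}. Hence $\Sing f\in\cC_m$.

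(2) and (3): The corresponding statements hold for spaces, hence stalkwise for presheaves. Colimits and smash products of motivic spaces are obtained from those of presheaves by applying $L$, so we conclude by (1).
\end{proof}

\section{Excision for Open Immersions}\label{sec.exc}

In this section we estimate the effect of attaching an open immersion to a pointed motivic space $A$. A map to $A$ is \emph{null} if it is homotopic to the constant map at the base point. A point of $Y\in Sm_X$ is \emph{fibre-generic} if it is a generic point of a fibre of $Y\to X$. Such a point has the same codimension as its image in $X$, so its codimension is at most $d$.

We need a Nisnevich local form of Gabber's presentation lemma. Statements of this kind are known over a base (see \cite{SS} and \cite[\S3]{BK}), and we include the short reduction to the case of a field.

\begin{lem}\label{gabber}
Let $Y\in Sm_X$, let $D\subset Y$ be a closed subscheme, and let $y\in D$. Assume that $D$ does not contain the generic point of the fibre component through $y$. Then there are a Nisnevich neighbourhood $(Y',y')$ of $y$, a scheme $V\in Sm_X$ and an \'etale map $\varphi:Y'\to\A^1_V$ such that, with $D'=D\times_YY'$:
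\begin{enumerate}
\item $\varphi$ restricts to a closed immersion on $D'$, and $\varphi^{-1}(\varphi(D'))=D'$;
\item $D'$ is finite over $V$, and $y'$ is the only point of $D'$ in its fibre over $V$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x\in X$ be the image of $y$. By Gabber's lemma over $\kappa(x)$ (\cite[Thm.\,3.1.1]{CHK}, and \cite{HK} for finite fields), there is a map from a neighbourhood of $y$ in $Y_x$ to $\A^1\times\A^{r-1}$ which is \'etale with trivial residue extension at $y$, and for which $D_x\to\A^{r-1}$ is quasi-finite at $y$. Lift its coordinates and shrink $Y$. This gives an \'etale map $\varphi:Y\to\A^1\times\A^{r-1}_X$ with the same properties.

Base change to the henselization $V^h$ of $\A^{r-1}_X$ at the image of $y$. Then $D$ splits as $D'\sqcup D_1$, where $D'$ is local with closed point $y$ and finite over $V^h$. The map $D'\to\A^1_{V^h}$ is finite and unramified, with trivial residue extension at $y$. By Nakayama's lemma it is a closed immersion. The \'etale map $\varphi^{-1}(\varphi(D'))\to\varphi(D')$ has a section, so its source is $D'\sqcup D_2$. Remove the closed sets $D_1$ and $D_2$, and descend from $V^h$ to a Nisnevich neighbourhood $V$.
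\end{proof}

We identify $D'$ with a closed subscheme of $\PP^1_V$ disjoint from the section $\infty_V$. The next two statements are the usual way of applying Gabber's lemma, cf.\ \cite{CHK} and \cite[\S3]{BK}.

\begin{lem}\label{extend}
In Lemma \ref{gabber}, let $Z\subseteq D$ be closed, with preimage $Z'\subseteq D'$. Let $a:Y\setminus Z\to A$ be null on $Y\setminus D$. Then there is a map $b:\PP^1_V\setminus Z'\to A$ which is null on $\infty_V$ and agrees with $a$ on $Y'\setminus Z'$.
\end{lem}
\begin{proof}
The schemes $Y'\setminus Z'$ and $\PP^1_V\setminus D'$ form a distinguished square over $\PP^1_V\setminus Z'$, with fibre product $Y'\setminus D'$. Glue $a$ to the constant map.
\end{proof}

\begin{cor}\label{gersten}
If $A(\mathcal O_{Y,\eta})$ is connected for every fibre-generic point $\eta$ of every $Y\in Sm_X$, then $A$ is connected.
\end{cor}
\begin{proof}
Let $a:Y\to A$ and $y\in Y$. The map $a$ is null outside a closed set $D$ which misses the generic point of the fibre component through $y$. If $y\in D$, apply Lemma \ref{extend} with $Z=\emptyset$. The inclusion $\A^1_V\to\PP^1_V$ factors through $\infty_V$ up to a chain of $\A^1$-homotopies, so $a$ is null on $Y'$.
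\end{proof}

We come to the key estimate.

\begin{thm}\label{excision}
Let $m\geq-1$, and let $U\to Y$ be an open immersion in $Sm_X$ whose complement $Z$ has codimension $\geq m+1$. Let $A$ be a pointed motivic space. Let $a:U\to A$ be null on a Zariski neighbourhood of each fibre-generic point of codimension $\leq m$. Then the map of motivic spaces $A\to A\amalg_UY$ is in $\cC_m$.
\end{thm}
\begin{proof}
We use induction on $m$, the case $m=-1$ being trivial. For fixed $m\geq0$ and $Y$ we use Noetherian induction on $Z$, for all $A$ and $a$ at once. Give $Z$ its reduced structure.

\emph{Step 1: Reduction to a projective line.}
Suppose that every generic point of $Z$ lies over a point of $X$ of codimension $>m$. Then so does every point of $Z$. Hence $U\to Y$ is bijective on stalks at points of codimension $\leq m$. It is therefore in $\cC_m$, and Proposition \ref{closure} applies.

Otherwise, choose a generic point $y$ of $Z$ over a point of codimension $\leq m$. There is a closed set $D\supseteq Z$, missing the generic point of the fibre component through $y$, such that $a$ is null on $Y\setminus D$. Apply Lemmas \ref{gabber} and \ref{extend}, and put $P=\PP^1_V$. The map $Z'\to Z$ is an open immersion near $y'$. By Lemma \ref{gabber}(2) we may shrink $V$ so that it is an open immersion. Let $Y_0\subseteq Y$ be the union of $U$ and the image of $Z'$. The two evident distinguished squares give
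\[ A_1:=A\amalg_UY_0\simeq A\amalg_{Y'\setminus Z'}Y'\simeq A\amalg_{P\setminus Z'}P .\]
By Noetherian induction, $A_1\to A_1\amalg_{Y_0}Y=A\amalg_UY$ is in $\cC_m$. It remains to treat $A\to A_1$. Since $b$ is null on $\infty_V$, this map is a cobase change of
\[ g:(P\setminus Z')/\infty_V\longrightarrow P/\infty_V=\PP^1\wedge V_+ .\]
So it suffices to prove that $g\in\cC_m$.

\emph{Step 2: A smaller open set.}
The image of $Z'$ in $V$ is closed. It has codimension $\geq m$, because every point of $Z'$ has codimension one in its fibre of $P\to V$. Let $V^\circ$ be its complement, and put $P^\circ=\PP^1_{V^\circ}\subseteq P\setminus Z'$ and $Q=V/V^\circ$. By induction on $m$, applied to $V^\circ\to\ast$, the map $\ast\to Q$ is in $\cC_{m-1}$. Proposition \ref{closure}(\ref{cancel}) then gives
\begin{equation}\label{Q}
(Q\to\ast)\in\cC_m .
\end{equation}
Consider
\[ f:\PP^1\wedge V^\circ_+=P^\circ/\infty_{V^\circ}\longrightarrow(P\setminus Z')/\infty_V .\]
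Since $\PP^1\simeq S^1\wedge\Gm$, the Puppe sequence provides a cofibre sequence
\[ \Gm\wedge Q\longrightarrow\PP^1\wedge V^\circ_+\xrightarrow{\ gf\ }\PP^1\wedge V_+ .\]
Thus $gf$ is a cobase change of $\Gm\wedge Q\to\ast$, and $gf\in\cC_m$ by \eqref{Q}.

\emph{Step 3: Cancellation.}
By Proposition \ref{closure}(\ref{cancel}), it is now enough to show that $f\in\cC_{m-1}$. Factor $f$ as
\[ P^\circ/\infty_{V^\circ}\longrightarrow(P\setminus Z')/\infty_{V^\circ}\longrightarrow(P\setminus Z')/\infty_V .\]
The second map is a cobase change of $Q\to\ast$. The first is the cobase change of the open immersion $P^\circ\to P\setminus Z'$, whose complement has codimension $\geq m$, along the quotient map $P^\circ\to P^\circ/\infty_{V^\circ}$. This quotient map is null on the complement of the zero section, which contains every fibre-generic point of $P^\circ$. So the first map is in $\cC_{m-1}$ by induction on $m$.
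\end{proof}

\section{Convergence of the Tower and of the Spectral Sequence}\label{sec.conv}

In this section we build $t_{n+1}A$ by attaching cells, and control each attachment with Theorem \ref{excision}. Fix $n\geq0$.

\begin{defi}
A pointed motivic space $E$ is \emph{$n$-admissible} if $E(\mathcal O_{Y,\eta})$ is connected for every $Y\in Sm_X$ and every fibre-generic point $\eta\in Y$ of codimension $\leq n$.
\end{defi}

\begin{lem}\label{adm}
The motivic localization of a $d$-connected pointed presheaf is $n$-admissible. If $E$ is $n$-admissible and $E\to E'$ is a map of pointed motivic spaces in $\cC_n$, then $E'$ is $n$-admissible.
\end{lem}
\begin{proof}
In the first case the inclusion of the base point is in $\cC_d$, by Proposition \ref{closure}. Both assertions now follow from Lemma \ref{sections} with $W=\Spec\mathcal O_{Y,\eta}$.
\end{proof}

The \emph{codiagonal} of a map $P\to Q$ is $Q\amalg_PQ\to Q$. Let $\mathcal J$ consist of the open immersions which define $t_{n+1}$, together with all their iterated codiagonals. The maps in $\mathcal J$ are $t_{n+1}$-equivalences between compact objects.

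\begin{lem}\label{cells}
Let $P\to Q$ be in $\mathcal J$, let $E$ be $n$-admissible, and let $P\to E$ be any map. Then $E\to E\amalg_PQ$ is in $\cC_n$.
\end{lem}
\begin{proof}
For the open immersions this is Theorem \ref{excision}. Assume the assertion for $P\to Q$, and let a map $Q\amalg_PQ\to E$ be given. Its two components define two retractions $r_1,r_2$ of $E\to E'=E\amalg_PQ$. They are in $\cC_n$ by Proposition \ref{closure}(\ref{cancel}). The object $E\amalg_{Q\amalg_PQ}Q$ is the pushout of $r_1$ and $r_2$. Indeed, under $E$, both corepresent homotopies relative to $P$ between the two maps out of $Q$. So the map from $E$ to this object is a cobase change of $r_2$, and the assertion holds for the codiagonal.
\end{proof}

Together with Lemma \ref{adm}, the next theorem proves Theorem \ref{main}(\ref{main.a}).

\begin{thm}\label{conv}
Let $A$ be the fibre of a map $E\to B$ of pointed motivic spaces, with $E$ $n$-admissible. Then:
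\begin{enumerate}
\item $A(W)\to(t_{n+1}A)(W)$ is $(n-\dim W)$-connected for all $W\in Sm_X$.
\item The map of sheaves $A\to t_{n+1}A$ is $(n-d)$-connected.
\end{enumerate}
If $E$ is $n$-admissible for all $n$, then the tower of $A$ converges.
\end{thm}
\begin{proof}
(1): We construct motivic spaces $E=E_0\to E_1\to\cdots$ over $B$, and write $A_i$ for the fibre of $E_i\to B$. Given $E_i$, let $\alpha$ run over the pairs consisting of a map $P_\alpha\to Q_\alpha$ in $\mathcal J$ and a homotopy class of maps $P_\alpha\to A_i$. Regard $P_\alpha$ and $Q_\alpha$ as spaces over $B$ by the constant maps. Then $P_\alpha\to E_i$ is a map over $B$, and we set
\[ E_{i+1}=E_i\amalg_{\coprod P_\alpha}\coprod Q_\alpha .\]
By Lemmas \ref{adm} and \ref{cells} and Proposition \ref{closure}, it follows inductively that $E_i\to E_{i+1}$ is in $\cC_n$ and that $E_{i+1}$ is $n$-admissible. Put $E_\infty=\colim E_i$ and $A_\infty=\colim A_i$. Then $E\to E_\infty$ is in $\cC_n$, and so is its base change $A\to A_\infty$.

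We claim that $A_\infty=t_{n+1}A$. Since colimits are stable under base change,
\[ A_{i+1}=A_i\amalg_{\coprod (P_\alpha\times\Omega B)}\coprod(Q_\alpha\times\Omega B).\]
Hence $A\to A_\infty$ is a $t_{n+1}$-equivalence. Moreover each $P_\alpha\to A_i$ extends to a map $Q_\alpha\to A_{i+1}$. By compactness, $\Map(Q,A_\infty)\to\Map(P,A_\infty)$ is surjective on $\pi_0$ for every $P\to Q$ in $\mathcal J$. As $\mathcal J$ is closed under codiagonals, the same holds for the iterated diagonals of this map, which is therefore an equivalence. So $A_\infty$ is local, and the claim follows. Now (1) is a consequence of Lemma \ref{sections}.

(2): We may assume $n\geq d$. Then $E_\infty$ is connected, by Lemma \ref{adm} and Corollary \ref{gersten}. Let $F$ be the fibre of $E\to E_\infty$. By Lemma \ref{sections}, $F(\mathcal O_{Y,\eta})$ is $(n-d-1)$-connected for every fibre-generic point $\eta$. Corollary \ref{gersten}, applied to $\Omega^iF$ for $0\leq i<n-d$, shows that $F$ is $(n-d-1)$-connected. Hence $E\to E_\infty$ is $(n-d)$-connected, and so is its base change $A\to A_\infty$.

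The last assertion follows from (1), since limits of motivic spaces are computed sectionwise.
\end{proof}

The spectral sequence of \cite[\S4]{Pe} has $E_1^{p,q}(W_+,A)=[S^{q-p}\wedge W_+,s_pA]$.

\begin{cor}\label{ss}
Let $A$ be as in Theorem \ref{main}(\ref{main.a}), and let $W\in Sm_X$ have dimension $e$. Then $E_1^{p,p+i}(W_+,A)$ is trivial for $p\geq i+e+2$, and
\[ [S^i\wedge W_+,A]\longrightarrow[S^i\wedge W_+,t_{p+1}A]\]
is bijective for $p>i+e$. Thus the spectral sequence has finitely many nontrivial terms in each total degree $i$, and its abutment is $[S^i\wedge W_+,A]$.
\end{cor}
\begin{proof}
The bijectivity is Theorem \ref{conv}(1). By the same result and cancellation, $(t_{p+1}A)(W)\to(t_pA)(W)$ is $(p-1-e)$-connected, so its fibre is $(p-2-e)$-connected.
\end{proof}

\begin{exam}\label{sharp}
Let $X=\Spec\mathbb C$, $n\geq1$ and $0\leq e\leq n$. The space $A=\A^{n+1}\setminus0\simeq S^n\wedge\Gm^{\wedge(n+1)}$ is connected, and $t_{n+1}A\simeq\ast$. Let $W=(\PP^1)^e$, and choose algebraically independent numbers $c_1,\dots,c_{n+1-e}$. They define the last map in
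\[ S^{n-e}\wedge W_+\longrightarrow S^{n-e}\wedge(\PP^1)^{\wedge e}\simeq S^n\wedge\Gm^{\wedge e}\longrightarrow A .\]
Up to sign, the composite pulls the canonical motivic cohomology class of $A$ back to the product of the symbol $\{c_1,\dots,c_{n+1-e}\}$ with the class of a point of $W$. The symbol is nonzero, as one sees by applying $d\log$. By the projective bundle formula the product is nonzero too. Hence $\pi_{n-e}A(W)$ is nontrivial, and $A(W)\to(t_{n+1}A)(W)$ is not $(n-e+1)$-connected.
\end{exam}

\section{A Divergent Eilenberg--MacLane Space}\label{sec.em}

In this section we prove Theorem \ref{main}(\ref{main.b}). Here and in the next section we use the following test: if the tower of $A$ converges, then $A$ is local for every map which is inverted by all the $t_n$. Our example is a component of the space attached to a complex of birational sheaves, with one term for each point of a maximal chain in $X$. Birational sheaves have been used to produce pathological motivic spaces by Ayoub \cite{Ay}.

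Choose distinct points $x_0,\dots,x_d$ of $X$, each a specialization of the preceding one. This chain is saturated, and $x_d$ is closed. Put $K_0=\kappa(x_0)$. By the Krull--Akizuki theorem we can choose successively, for $0\leq i<d$, a discrete valuation ring $V_i$ with fraction field $K_i$ which dominates the local ring of $\overline{\{x_i\}}$ at $x_{i+1}$, and whose residue field $K_{i+1}$ is finite over $\kappa(x_{i+1})$. Let $\xi_i:\Spec K_i\to X$ be the resulting maps.

\begin{defi}
A \emph{birational sheaf} over a field $K$ is a presheaf of abelian groups on $Sm_K$ which takes finite disjoint unions to direct sums, is $\A^1$-invariant, and inverts dense open immersions. If $N$ and $N'$ are birational sheaves over $K_i$ and $K_{i+1}$, a \emph{specialization} from $N$ to $N'$ is a homomorphism $\partial:N(W_{K_i})\to N'(W_{K_{i+1}})$ natural in $W\in Sm_{V_i}$.
\end{defi}

A birational sheaf takes distinguished squares to Mayer--Vietoris short exact sequences. Indeed, over a connected scheme, either both open immersions in the square are dense or the \'etale map is an isomorphism. So $\xi_{i*}N:W\mapsto N(W_{K_i})$ has the same property on $Sm_X$. It is also $\A^1$-invariant and inverts $\mathrm{WB}_0$. A specialization induces a map $\xi_{i*}N\to\xi_{i+1*}N'$.

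Call a $K$-scheme $\Phi$ \emph{rigid} if it is closed in a power of a smooth proper geometrically connected curve of positive genus. Rational maps from smooth $K$-schemes to $\Phi$ are morphisms, and $\Phi$ is $\A^1$-invariant. So there is a birational sheaf $\ZZ[\Phi]$ whose value on a connected scheme $W$ is the free abelian group on $\Phi(W)$.

The equation in the next lemma is the one used by J.~Robinson and Ax to define a valuation ring inside its fraction field; see \cite{Ax}.

\begin{lem}\label{neron}
Let $V$ be a discrete valuation ring with fraction field $K$ and normalized valuation $v$. Let $\pi\in V$, and let $\ell\geq3$ be a prime invertible in $V$, with $0<v(\pi)<\ell$. Let $C$ be the smooth projective $K$-curve with affine equation $z^\ell=1+\pi a^\ell$. Then for every $W\in Sm_V$ and every $\varphi:W_K\to C$, the function $a\circ\varphi$ is regular on an open neighbourhood of the special fibre of $W$.
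\end{lem}
\begin{proof}
We may assume that $W$ is connected, with nonempty special fibre. Each generic point of that fibre extends $v$ to the function field of $W$ without changing the value group. So $\pi$ is not an $\ell$-th power in this field, and $\varphi$ sends the generic point of $W$ to the affine part of $C$. If one of these valuations had $v(a)<0$, then $v(1+\pi a^\ell)=v(\pi)+\ell v(a)$ would not be divisible by $\ell$. Hence $a$ is regular at the generic points of the special fibre.

Let $V'$ be the integral closure of $V$ in $K(\pi^{1/\ell})$. It is a discrete valuation ring, finite over $V$. The substitution $u=\pi^{1/\ell}a$ turns $C$ into the projective curve $z^\ell=1+u^\ell$. This curve is smooth and proper over $V'$, and is closed in its Jacobian. An abelian scheme is the N\'eron model of its generic fibre \cite[1.2, Prop.\,8]{BLR}, so $\varphi$ extends to a map from $W_{V'}$ to this curve. Since $u$ vanishes at the generic points of the special fibre, that whole fibre is mapped to the closed set $u=0$, which lies in the affine part. Thus the preimage of the points at infinity is closed in $W_{V'}$ and misses the special fibre. Its image in $W$ has the same properties. Outside this image $a$ has no poles, so it is regular by normality.
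\end{proof}

\begin{lem}\label{cover}
Let $0\leq i<d$, and let $y\in Y\in Sm_X$ lie over a point $x\in\overline{\{x_{i+1}\}}$. There is a rigid $K_i$-scheme $\Phi$ with the following properties.
\begin{enumerate}
\item For $W\in Sm_{V_i}$, every $\varphi:W_{K_i}\to\Phi$ determines an $X$-morphism $\tilde\varphi$ from a neighbourhood of the special fibre of $W$ to $Y$. Its germ along that fibre is natural in $W$.
\item There are a Nisnevich neighbourhood $Y'$ of $y$ and a map $\varphi:Y'_{K_i}\to\Phi$ for which $\tilde\varphi$ is the projection $Y'_{V_i}\to Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Spec R$ be an affine neighbourhood of $x$. It contains $x_i$ and $x_{i+1}$. Choose $\pi\in R$ vanishing at $x_{i+1}$ but not at $x_i$. Choose a prime $\ell\geq3$, invertible at $x$ and larger than the valuation of $\pi$ in $V_i$. After shrinking, $\ell$ is invertible in $R$ and $Y$ is closed in $\A^s_R$, with coordinates $a_1,\dots,a_s$. Let $Y'$ be obtained from $Y$ by adjoining invertible functions $z_j$ with
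\begin{equation}\label{nbhd}
z_j^\ell=1+\pi a_j^\ell,\qquad 1\leq j\leq s .
\end{equation}
Since $\pi$ vanishes at $y$, the point $z_1=\dots=z_s=1$ makes $Y'$ a Nisnevich neighbourhood of $y$. Let $\Phi$ be the closure of $Y'_{K_i}$ in $C^s$. Given $\varphi$, the functions $a_j\circ\varphi$ are regular near the special fibre by Lemma \ref{neron}. They satisfy the equations of $Y$, because they do so on the generic fibre. They define $\tilde\varphi$. For (2), take the inclusion of $Y'_{K_i}$.
\end{proof}

Let $N'$ be a birational sheaf over $K_{i+1}$, and let $k\in(\xi_{i+1*}N')(Y)$. Setting $\partial[\varphi]=\tilde\varphi^*k$ for connected $W$ defines a specialization from $\ZZ[\Phi]$ to $N'$. We say that it is \emph{attached to} $(Y,y,k)$. By Lemma \ref{cover}(2), the image of $\xi_{i*}\ZZ[\Phi]\to\xi_{i+1*}N'$ contains the germ of $k$ at $y$.

\begin{lem}\label{kernel}
Suppose moreover that $i\leq d-2$, and that $\partial'k=0$ for a specialization $\partial'$ from $N'$ to a birational sheaf over $K_{i+2}$. Then $y$ has a Nisnevich neighbourhood $(Y_1,y_1)$ such that the specialization $\partial$ attached to $(Y_1,y_1,k)$ satisfies $\partial'\partial=0$ on $Sm_X$.
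\end{lem}
\begin{proof}
We must choose $Y_1$ so that $\partial'\partial[\varphi]=0$ whenever $W\in Sm_X$, $\Omega$ is a connected component of $W_{K_i}$, and $\varphi\in\Phi(\Omega)$.

\emph{Case 1: $x\in\overline{\{x_{i+2}\}}$.} Shrink $Y$ and let $Y_1$ be the neighbourhood \eqref{nbhd}, constructed for the index $i+1$ in place of $i$. The restriction of $\tilde\varphi$ to the special fibre is a map to $Y_1$ from a union of components of $W_{K_{i+1}}$. This union is the generic fibre of an open and closed subscheme $\mathcal W$ of $W_{V_{i+1}}$. By Lemma \ref{neron} for $V_{i+1}$, the pullbacks of the coordinates of $Y$ are regular on all of $\mathcal W$. They define a map $\psi:\mathcal W\to Y$, and $\partial'\partial[\varphi]=\partial'\psi^*k=\psi^*\partial'k=0$.

\emph{Case 2: $x\notin\overline{\{x_{i+2}\}}$.} Let $\widetilde V\subset K_i$ be the preimage of $V_{i+1}$ in $V_i$. It is a valuation ring with centre $x_{i+2}$. Take the integral closure in $K_i$ of the image of $\mathcal O_{X,x_{i+2}}$, and let $\Lambda$ be its localization at the centre of $\widetilde V$. By the Mori--Nagata theorem \cite[33.10]{Na}, $\Lambda$ is a Krull domain with fraction field $K_i$.

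The image of $\mathcal O_{X,x}$ in $K_i$ is not contained in $\Lambda$. Otherwise, as $X$ is separated, $\Spec\Lambda\to X$ would factor through $\Spec\mathcal O_{X,x}$, and $x$ would be a specialization of $x_{i+2}$. Hence there are a discrete valuation ring $O\supseteq\Lambda$ of $K_i$ and an element of $\mathcal O_{X,x}$ with negative valuation $v_O$. Multiply a high power of it by an element of $\mathfrak m_{X,x}$ which does not vanish at $x_i$. We obtain $h\in\mathfrak m_{X,x}$ with $v_O(h)<0$. Choose a prime $\ell$, invertible at $x$, which does not divide $v_O(h)$. Let $Y_1$ be a Nisnevich neighbourhood of $y$ on which $1+h$ is an $\ell$-th power.

Suppose that $\partial'\partial[\varphi]\neq0$. The scheme $W_\Lambda$ is normal with finitely many irreducible components, so $\Omega$ is the generic fibre of an open and closed subscheme $\mathcal W\subseteq W_\Lambda$. The section $\partial[\varphi]$ is supported on $\mathcal W_{K_{i+1}}$, and $\partial'\partial[\varphi]$ is supported on $\mathcal W_{K_{i+2}}$. So both schemes are nonempty. As the first is nonempty, $\tilde\varphi$ is defined at the generic point of $\Omega$, and $1+h$ is an $\ell$-th power in the function field of $\Omega$. As the second is nonempty, the open map $\mathcal W\to\Spec\Lambda$ hits the closed point, and is therefore surjective. Thus the smooth $O$-scheme $\mathcal W_O$ has nonempty special fibre, and $v_O$ extends to the function field of $\Omega$ with the same value group. This contradicts $\ell\nmid v_O(h)=v_O(1+h)$.
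\end{proof}

\begin{thm}\label{em}
There is an abelian sheaf $G$ on $Sm_X$ such that $K(G,d)$ is a motivic space whose tower diverges.
\end{thm}
\begin{proof}
Let $X_1$ be an open neighbourhood of $x_d$ on which some prime $\ell\geq3$ is invertible. Let $F$ be the projective Fermat curve of degree $\ell$ over $X_1$, with a section $o$. Write $o$ also for the resulting section of each power $F^r$, and let $O_r=F^r\setminus o$. Use $o$ to form the colimits $O_\infty\subset F^\infty$. Since $O_r\to F^r$ is in $\mathrm{WB}_{r-1}$, the map $O_\infty\to F^\infty$ is inverted by every $t_n$.

Put $N^d=\colim_r\ZZ[F^r_{K_d}]$ and $M^d=\xi_{d*}N^d$, and let $\tau:F^\infty\to M^d$ be the tautological map. Let $I\subset M^d$ be the subsheaf generated by the basis elements which are maps avoiding $o$. Then $\tau$ sends $O_\infty$ into $I$. But $\tau(o)\notin I(X_1)$: on every Nisnevich neighbourhood of $x_d$, the constant map $o$ occurs in $\tau(o)$ with coefficient one.

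We construct birational sheaves $N^i$ over $K_i$, and specializations from $N^i$ to $N^{i+1}$, by descending induction. Write $M^i=\xi_{i*}N^i$. For $i=d-1$, take the direct sum of the specializations attached to the triples $(O_r,y,\tau)$, with $r\geq1$ and $y$ over $x_d$. The image sheaf of $M^{d-1}\to M^d$ lies in $I$ and contains $\tau(O_\infty)$. For $i\leq d-2$, take the direct sum of the specializations given by Lemma \ref{kernel}, one for each germ of $\ker(M^{i+1}\to M^{i+2})$ at each point over $\overline{\{x_{i+1}\}}$. At all other points the stalk of $M^{i+1}$ is zero. We obtain a complex of sheaves
\[ M^0\longrightarrow M^1\longrightarrow\cdots\longrightarrow M^d\]
which is exact at $M^i$ for $0<i<d$.

Place $M^d$ in degree zero, and let $\mathcal K$ be the presheaf of spaces given sectionwise by the Dold--Kan correspondence. Each $M^i$ takes distinguished squares to short exact sequences, is $\A^1$-invariant and inverts $\mathrm{WB}_0$. Hence $\mathcal K$ is a motivic space, and it is local for $O_\infty\to F^\infty$.

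If $d=0$, let $A=G=I\subset\mathcal K$. If $d>0$, let $A\subseteq\mathcal K$ be the subsheaf of locally null sections. By exactness, $A=K(G,d)$ with $G=\ker(M^0\to M^1)$. In both cases $A(W)$ is a union of components of $\mathcal K(W)$. These components are preserved by pullback along the projection $\A^1_W\to W$ and along the zero section, so $A$ is a motivic space.

The map $\tau:F^\infty\to M^d\to\mathcal K$ sends $O_\infty$ into $A$. If the tower of $A$ converged, then $O_\infty\to A$ would extend to $F^\infty$. Since $\mathcal K$ is local, the extension would agree with $\tau$. This forces $\tau(o)\in I(X_1)$, a contradiction.
\end{proof}

\section{A Divergent Smooth Scheme}\label{sec.scheme}

In this section we prove Theorem \ref{main}(\ref{main.c}), using a curve with very few rational points.

Let $Y\to T$ be a smooth curve with a section, let $Z\subset Y$ be a closed subscheme \'etale over $T$, and put $U=Y\setminus Z$. Let $\Ch\subseteq T$ be the subsheaf of maps to $T$ which lift to $U$ Nisnevich locally. It is the colimit of the \v Cech nerve of $U\to T$. On $Sm_T$ it is a subsheaf of the terminal object, hence a motivic space. Let $J=U*U*U$ be the threefold join, formed in presheaves on $Sm_T$. It maps to $\Ch$.

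\begin{lem}\label{cech}
If $T\in Sm_X$, then $\Ch\to T$ is inverted by $t_r$ for every $r\geq1$.
\end{lem}
\begin{proof}
Take all products over $T$, and let $O=Y^r\setminus Z^r$. Locally on $O$ some coordinate lies in $U$, so $\Ch\times O=O$. The map $\Ch\times O\to\Ch\times Y^r$ is a colimit of the maps $U^j\times O\to U^j\times Y^r$. These are in $\mathrm{WB}_{r-1}$, as is $O\to Y^r$. Hence $\Ch\times Y^r\to Y^r$ is a $t_r$-equivalence. The section of $Y$ exhibits $\Ch\to T$ as a retract of it.
\end{proof}

We will use three theorems of Morel over a perfect field. The motivic localization of a simply connected pointed sheaf is simply connected, with strictly $\A^1$-invariant homotopy sheaves \cite[Thm.\,6.38, Cor.\,6.2]{Mo2}. The homotopy sheaves of an $\A^1$-invariant sheaf of spectra are strictly $\A^1$-invariant \cite[\S6.2]{Mo1}. For a strictly $\A^1$-invariant sheaf, restriction to a dense open subset is injective \cite[Lem.\,6.4.4]{Mo1}.

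\begin{lem}\label{split}
If $T=\Spec K$ with $K$ a perfect field, then there is a map $\Ch\to LJ$.
\end{lem}
\begin{proof}
Let $J'=J/(U*U)$. At a point where the stalk of $U$ is empty, the stalk of $J'$ is a point. Elsewhere it is the quotient of a simply connected space by a connected one. So $LJ'$ is simply connected, with strictly $\A^1$-invariant homotopy sheaves.

After restriction to $Sm_U$, the third factor of $J$ has a section, and $U*U\to J$ factors through a cone. Collapsing this cone gives a retraction of $J\to J'$. Restriction to $Sm_U$ commutes with $L$, so there $LJ$ is a retract of $LJ'$. It follows that $LJ\to\Ch$ has simply connected fibres. Its relative homotopy sheaves $\Pi_i$, for $i\geq2$, are therefore abelian sheaves over $\Ch$, and their restrictions to $Sm_U$ are strictly $\A^1$-invariant.

Fix $i$, and consider the sheaf of spectra on $Sm_K$ given by
\[ \mathcal E(W)=R\Gamma(W\times\Ch,\Pi_i)=\lim_{[j]\in\Delta}R\Gamma(W\times U^{j+1},\Pi_i).\]
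It is $\A^1$-invariant, and on $Sm_U$ it is the Eilenberg--MacLane spectrum of $\Pi_i$. So for $q>0$, the homotopy sheaf $\mathcal F=\pi_{-q}\mathcal E$ is strictly $\A^1$-invariant, and $\mathcal F(U)=0$. The maps $\mathcal F(K)\to\mathcal F(Y)\to\mathcal F(U)$ are injective, because $Y$ has a rational point and $U$ is dense. Hence $H^q(\Ch,\Pi_i)=\mathcal F(K)=0$.

The Postnikov tower of $LJ$ begins with $\tau_{\leq1}LJ=\Ch$. The obstruction to lifting a section from $\tau_{\leq i-1}LJ$ to $\tau_{\leq i}LJ$ lies in $H^{i+1}(\Ch,\Pi_i)$ \cite[\S7.2.2]{Lu}, and so it vanishes. Postnikov towers of Nisnevich sheaves converge \cite{MV}, and the lemma follows.
\end{proof}

\begin{thm}\label{scheme}
There is a smooth affine $X$-scheme $S$, of relative dimension $12$, such that the tower of $S_+$ diverges.
\end{thm}
\begin{proof}
\emph{Step 1: The curve.} Let $x$ be a generic point of $X$, let $\kappa=\kappa(x)$ have characteristic $p\geq0$, and let $\ell\geq3$ be a prime different from $p$. Over $\ZZ[1/\ell][t^{\pm1}]$ consider
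\[ Y=\{u^\ell+tv^\ell=1,\ u\neq0\},\qquad Z=\{v=0\},\qquad U=Y\setminus Z .\]
We keep these names after any base change. The curve $Y$ has the section $(1,0)$, and $v:Y\to\A^1$ is \'etale.

Let $q$ be a power of $p$, with $q=1$ if $p=0$. Then $U$ has no point over $\kappa(t^{1/q})$. Indeed, such a point would give a point $(u,t^{1/\ell}v)$ of the Fermat curve over the rational function field $\bar\kappa(t^{1/q\ell})$. That point is constant, since the curve has positive genus. As $t^{1/\ell}\notin\bar\kappa(t^{1/q})$, we get $v=0$, a contradiction.

\emph{Step 2: Spreading out.} Let $K$ be the perfect closure of $k_0(t)$, where $k_0$ is the prime field of $\kappa$. Over $K$, Lemma \ref{split} gives an endomorphism $e:LJ\to\Ch\to LJ$. As $e$ factors through a subobject of the terminal object, there is a homotopy
\begin{equation}\label{const}
e\circ\mathrm{pr}_1\simeq e\circ\iota\circ\mathrm{pr}_2:J\times U\longrightarrow LJ,
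\end{equation}
where $\iota:U\to J$ is the inclusion of a factor. Both $J$ and $J\times U$ are finite colimits of smooth schemes. Maps between such motivic spaces, and homotopies between them, descend along cofiltered limits of affine base schemes \cite[App.\,C]{Ho1}. So $e$ and \eqref{const} are defined over a ring $\ZZ[t,1/g]$ if $p=0$, and over a ring $\mathbb F_p[t^{1/q},1/g]$ if $p>0$. Here $g$ is a polynomial in $t^{1/q}$ with integer coefficients, divisible by $\ell t$ and nonzero over $k_0$.

Let $\Spec R$ be an affine neighbourhood of $x$, chosen so that $p$ is nilpotent in $R$ if $p>0$. Put $T=\Spec R[t^{1/q},1/g]\in Sm_X$. Its fibre $T_x$ is a nonempty open subset of $\Gm$. We obtain $e$ and \eqref{const} over $T_{\mathrm{red}}$ by base change. We then obtain them over $T$, because $T$ and $T_{\mathrm{red}}$ have equivalent categories of motivic spaces by the localization theorem \cite[\S3, Thm.\,2.21]{MV}.

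We now use the fixed point device of \cite{KECA}. Let $\mathrm{Fix}(e)$ be the equalizer of $e$ and the identity of $LJ$. If $W\in Sm_T$ maps to $U$, then $e$ is homotopic to a constant map on the nonempty space $(LJ)(W)$, by \eqref{const}. So $\mathrm{Fix}(e)(W)$ is contractible. Hence $\mathrm{Fix}(e)\to\Ch$ is an equivalence, and we get a map $\Ch\to LJ$ over $T$.

\emph{Step 3: The scheme.} Let $H\cong\A^{11}_T$ be the space of tuples $(\lambda_i,u_i,v_i,w_i)_{i=1,2,3}$ with $\lambda_1+\lambda_2+\lambda_3=1$. The six functions
\[ u_i^\ell+tv_i^\ell-\lambda_i^\ell,\qquad u_iv_iw_i-\lambda_i^3\qquad(i=1,2,3)\]
define a map $H\to\A^6_T$. Let $\Gamma\subset H$ be their zero locus, and put
\[ S=H\times_{\A^6_T}Y^6,\]
using $v:Y\to\A^1_T$ in each factor. Then $S$ is affine and \'etale over $H$. The section $(1,0)$ of $Y$ lifts $\Gamma$ to $S$.

Send a point $(u,v)$ of the $i$-th factor of $J$ to the point of $\Gamma$ whose $i$-th block is $(1,u,v,1/uv)$ and whose other blocks are zero. The equations of $\Gamma$ are homogeneous in each block, so this extends affine linearly on simplices to a map $J\to\Sing\Gamma$. With Step 2 we obtain a map $\Ch\to LS$ over $T$.

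On the other hand, $S\to T$ factors through $\Ch$. As $U$ is smooth over $T$, it is enough to check this on points of $S$ with values in a field. If one of the six coordinates in $Y$ has $v\neq0$, that coordinate is a point of $U$. Otherwise the point lies over $\Gamma$. Some $\lambda_i$ is then nonzero, and $(u_i/\lambda_i,v_i/\lambda_i)$ is a point of $U$.

\emph{Step 4: Divergence.} Regard all smooth $T$-schemes as $X$-schemes. We get a map $\Ch\to LS$ over $X$ which is compatible with the maps to $LT$. Suppose that the tower of $S_+$ converges. By Lemma \ref{cech}, this map extends to $T\to L(S_+)$.

Now base change to $\kappa$. The scheme $T_x$ is $\A^1$-invariant, and so is its subsheaf $\Ch_x$ defined by $U_x$. By Step 3 we obtain a composite
\[ T_x\longrightarrow L((S_x)_+)\longrightarrow(\Ch_x)_+\subseteq(T_x)_+ .\]
This morphism of schemes agrees with the inclusion of $T_x$ after composition with the faithfully flat map $U_x\to T_x$. So it is that inclusion, and $\Ch_x=T_x$. Then $U$ has a point over the function field $\kappa(t^{1/q})$ of $T_x$, contrary to Step 1.
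\end{proof}

\end{document}
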